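\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\ex}{\operatorname{ex}}

\title[The higher paperfolding series]
{The $t$-adic Littlewood conjecture for the higher paperfolding series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_N(2^j(2m+1))$ be the residue of $m$ modulo $2^N$, and let
\[
\Phi_N=\sum_{n\geq1}f_N(n)t^{-n}
\]
be the paperfolding series of level $N$. Garrett and Robertson conjectured
that, for every odd prime $p$, the series of level $v_2(p-1)$ violates the
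$t$-adic Littlewood conjecture over $\F_p$. We prove this, and we obtain the
same conclusion for all sufficiently large levels. The proof describes linear
recurrent approximations by their nodes and weights, and extends a descent of
Lai and Sprang to sequences with arbitrary weights at the inner nodes. The only
arithmetic hypothesis is that the outer nodes are non-squares. When it fails,
almost every sequence with the given nodes satisfies the $t$-adic Littlewood
conjecture. So does the classical series $\Phi_1$ over $\F_p$ for every
$p\equiv5\pmod 8$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field. For a Laurent series $\Theta\in K((t^{-1}))$, put
$|\Theta|=2^{\deg\Theta}$, and let $\langle\Theta\rangle$ be the sum of the
terms of negative degree. The \emph{$t$-adic Littlewood constant} of $\Theta$
is
\begin{equation}\label{eq:constant}
c(\Theta)=\inf_{0\neq Q\in K[t],\ k\geq0}
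|Q|\cdot\bigl|\langle Qt^k\Theta\rangle\bigr|.
\end{equation}
The $t$-adic Littlewood conjecture of de Mathan and Teuli\'e \cite{dMT} asserts
that $c(\Theta)=0$ for every $\Theta$. This is a statement about Hankel
determinants. If $\Theta=\sum s(n)t^{-n}$, then $c(\Theta)\geq2^{-\delta}$ if
and only if none of the sequences
\[
\bigl(\det(s(n+i+j))_{0\leq i,j\leq l}\bigr)_{l\geq0},\qquad n\geq1,
\]
contains $\delta$ consecutive zeros \cite[Theorem 2.2]{ANL}.

The conjecture fails over infinite fields \cite{dMT}. The first counterexample
over a finite field was found by Adiceam, Nesharim, and Lunnon \cite{ANL}, who
showed by computer that the paperfolding series over $\F_3$ has constant
$2^{-4}$. That series is the first member of a family. For $N\geq1$, define
$f_N(n)\in\{0,\ldots,2^N-1\}$ by
\begin{equation}\label{eq:def-fN}
f_N\bigl(2^j(2m+1)\bigr)\equiv m\pmod{2^N}\qquad(j,m\geq0),
\end{equation}
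and set
\[
\Phi_N=\sum_{n\geq1}f_N(n)t^{-n}\in K((t^{-1})).
\]
Garrett and Robertson \cite{GR} conjectured that $\Phi_N$ is a counterexample
over $\F_p$ whenever $p$ is odd and $N=v_2(p-1)$. They gave computer-assisted
proofs for $p=5,7,11$. Adiceam and Badziahin \cite{AB} settled the case $N=1$,
that is, the primes $p\equiv3\pmod4$. Lai and Sprang \cite{LS} then disproved
the $t$-adic Littlewood conjecture in every odd characteristic, and Badziahin,
Pavlenkov, and Zorin \cite[Section 3.2]{BPZ} extended their construction to an
uncountable family. As noted in \cite{LS}, the series constructed there differs
from that of Garrett and Robertson when $p\equiv1\pmod4$.

We prove the conjecture of Garrett and Robertson in the following form.

\begin{theorem}\label{thm:main}
Let $K$ be a field of characteristic $p\neq2$, and let $N\geq1$. Assume one of
the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
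\item $p\equiv1\pmod4$ and $N\geq v_2(p-1)$;
\item $p\equiv3\pmod4$, and $N=1$ or $N\geq v_2(p^2-1)$;
\item $p=0$.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
c(\Phi_N)\geq2^{-2^{N+1}}.
\end{equation}
In particular, $\Phi_{v_2(p-1)}$ violates the $t$-adic Littlewood conjecture
over $\F_p$ for every odd prime $p$.
\end{theorem}

By a lemma of Robertson \cite{Robertson}, restated in \cite[Lemma 2.1]{LS},
the series $\Phi_N(P(t))$ then violates the $P(t)$-adic Littlewood conjecture
for every irreducible $P\in K[t]$. Some restriction on the level is necessary.

\begin{theorem}\label{thm:converse}
If the multiplicative order of $2$ modulo an odd prime $p$ is divisible by
$4$, then $c(\Phi_1)=0$ over $\F_p$. This applies to every prime
$p\equiv5\pmod8$.
\end{theorem}

Both proofs compare the sequence with linear recurrent sequences. The constant
\eqref{eq:constant} is small exactly when a recurrent sequence of order $d$
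agrees with $s$ at substantially more than $2d$ consecutive integers. The odd
part of $f_N$ is itself recurrent. Its nodes are the $2^N$-th roots of unity.
We call the primitive ones \emph{outer} and the others \emph{inner}. We measure
an approximation $u$ by a height $h(u)$, which is its order after all these
nodes have been adjoined.

Suppose that $u$ agrees with $f_N$ at $2h(u)$ consecutive integers. Since there
are as many inner nodes as outer nodes, the odd part of $u$ must equal that of
$f_N$. The even part of $u$ then approximates $f_N$ on an interval half as
long. Its height is exactly $h(u)/2$, unless two weights cancel at a square
root of an outer node. Such a cancellation is impossible when each outer node is a
non-square in the field it generates, and an infinite descent follows. In the
opposite case a single cancellation can produce an excess that doubles at every
later step.

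The descent, the device of adjoining a fixed set of nodes, and the use of
non-squares are due to Lai and Sprang \cite[Proposition 2.3]{LS}. In their
series only outer nodes carry weight, and the nodes lie in the ground field.
For $f_N$ the inner nodes carry weight as well. Our additions to their argument
are that the inner weights play no role and that the nodes may form any
Galois-stable finite set closed under negation and squaring. We also show that
the non-square hypothesis and the resulting constant are both sharp for this
class; see Theorem~\ref{thm:dichotomy}. The proofs below use no external
results beyond linear algebra and elementary field theory.

We do not determine the exact value of $c(\Phi_N)$ for $N\geq2$, and
Theorem~\ref{thm:converse} covers only some of the pairs $(p,N)$ omitted from
Theorem~\ref{thm:main}. Our method does not apply in characteristic $2$, where
the $t$-adic Littlewood conjecture over finite fields remains open
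\cite{Hofer}.

Section~\ref{sec:prelim} expresses the Littlewood constant through recurrent
sequences and computes the nodes and weights of even and odd parts.
Section~\ref{sec:folding} introduces folding sequences and proves two height
estimates. Cancellation is studied in Section~\ref{sec:split}. The descent and
the proofs of the theorems occupy Section~\ref{sec:induction}, and
Section~\ref{sec:examples} contains examples.

\section{Preliminaries on recurrent sequences}\label{sec:prelim}

Unless stated otherwise, $K$ is a perfect field of characteristic different
from $2$, with algebraic closure $\Kb$.

\subsection{Nodes and weights}

Let $S$ be the shift on sequences $u:\Z\to\Kb$, so that $(Su)(n)=u(n+1)$. We
call $u$ \emph{recurrent} if $A(S)u=0$ for some nonzero polynomial $A$. Let
$\mu_u$ be the monic polynomial of least degree with this property. Since $S$
is invertible, $\mu_u(0)\neq0$. The roots of $\mu_u$ are the \emph{nodes} of
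$u$. We write $e_\xi(u)$ for the multiplicity of $\xi\in\Kb^\times$ as a root
of $\mu_u$, and
\[
d(u)=\deg\mu_u=\sum_\xi e_\xi(u)
\]
for the \emph{order} of $u$. The zero sequence has order $0$.

Primary decomposition gives a unique finite sum $u=\sum_\xi u_\xi$ in which
$u_\xi$ is annihilated by a power of $S-\xi$. The least such exponent is
$e_\xi(u)$. If $e_\xi(u)\leq1$, then
\[
u_\xi(n)=w_\xi(u)\,\xi^n
\]
for a scalar $w_\xi(u)$, the \emph{weight} of $u$ at $\xi$. It vanishes exactly
when $e_\xi(u)=0$.

\begin{lemma}\label{lem:basic}
Let $u$ and $v$ be recurrent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{item:ultra}
One has $e_\xi(u\pm v)\leq\max\{e_\xi(u),e_\xi(v)\}$, with equality if
$e_\xi(u)\neq e_\xi(v)$.
\item\label{item:zeros}
If $u$ vanishes at $d(u)$ consecutive integers, then $u=0$.
\item\label{item:galois}
If $u$ takes values in $K$, then $\mu_u\in K[t]$, and $w_\xi(u)\in K(\xi)$
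whenever $e_\xi(u)\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{item:ultra} follows from $(u\pm v)_\xi=u_\xi\pm v_\xi$. For
part~\ref{item:zeros}, the recurrence $\mu_u(S)u=0$ can be solved in both
directions because $\mu_u(0)\neq0$. For part~\ref{item:galois}, let $\tau$ be
an automorphism of $\Kb$ over $K$. By uniqueness, $\tau$ fixes $\mu_u$ and
sends $u_\xi$ to $u_{\tau\xi}$. Thus $\tau$ fixes $w_\xi(u)$ if it fixes
$\xi$. Both assertions follow because $K$ is perfect.
\end{proof}

\subsection{The Littlewood constant and intervals of agreement}

Let $s:\Z_{>0}\to K$ and $\Theta_s=\sum_{n\geq1}s(n)t^{-n}$. An
\emph{approximation} to $s$ is a pair $(u,I)$, where $u$ is a $K$-valued
recurrent sequence, $I$ is a finite and possibly empty interval of positive
integers, and $u=s$ on $I$. We write $|I|$ for the number of elements of $I$.
The following is a form of the standard dictionary in \cite[Section 2]{ANL};
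for the last assertion, compare \cite[Lemma 2.2]{LS}.

\begin{lemma}\label{lem:dictionary}
One has
\begin{equation}\label{eq:dictionary}
c(\Theta_s)=\inf_{(u,I)}2^{\,2d(u)-|I|-1},
\end{equation}
where $(u,I)$ runs over the approximations to $s$. Moreover, $c(\Theta_s)$ is
unchanged when $K$ is replaced by any extension field.
\end{lemma}

\begin{proof}
For $Q=\sum_lq_lt^l$ and $i\geq1$, the coefficient of $t^{-i}$ in
$Qt^k\Theta_s$ is
\begin{equation}\label{eq:coefficient}
\sum_lq_l\,s(k+i+l).
\end{equation}
Let $(u,I)$ be an approximation with $I=\{k+1,\ldots,k+|I|\}$, and take
$Q=\mu_u$. Then \eqref{eq:coefficient} vanishes for $1\leq i\leq|I|-d(u)$.
Hence
\[
|Q|\cdot|\langle Qt^k\Theta_s\rangle|\leq2^{2d(u)-|I|-1}.
\]

Conversely, fix $Q$ and $k$. Moving a power of $t$ from $Q$ to $t^k$ does not
increase the product in \eqref{eq:constant}, so assume $Q(0)\neq0$. Put
$d=\deg Q$, and suppose that \eqref{eq:coefficient} vanishes for
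$1\leq i\leq L$. Let $u$ be the solution of $Q(S)u=0$ that agrees with $s$ at
$k+1,\ldots,k+d$. Then $d(u)\leq d$, and $u=s$ on $\{k+1,\ldots,k+d+L\}$. The
right side of \eqref{eq:dictionary} is therefore at most $2^{d-L-1}$. Take $L$
maximal, or let $L\to\infty$ if the fractional part is zero. This proves
\eqref{eq:dictionary}.

Finally, suppose that $Q\neq0$ has coefficients in an extension of $K$. Expand
them in a basis over $K$, and let $Q^*\in K[t]$ be a nonzero component of $Q$.
Then $\deg Q^*\leq\deg Q$, and \eqref{eq:coefficient} vanishes for $Q^*$
whenever it vanishes for $Q$. Thus the infimum does not change.
\end{proof}

\subsection{Even and odd parts}

For a sequence $u$, put
\[
u^\ev(m)=u(2m),\qquad u^\od(m)=u(2m+1).
\]
We write $[v,\sigma]$ for the sequence with even part $v$ and odd part
$\sigma$. For every polynomial $A$,
\begin{equation}\label{eq:annihilate}
A(S^2)u=0\quad\Longleftrightarrow\quad A(S)u^\ev=A(S)u^\od=0.
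\end{equation}
Every nonzero polynomial divides a nonzero polynomial in $t^2$. Hence $u$ is
recurrent if and only if both of its parts are.

\begin{lemma}\label{lem:parts}
Let $u=[v,\sigma]$ be recurrent, let $\xi\in\Kb^\times$, and put $\zeta=\xi^2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{item:max}
One has
$\max\{e_\xi(u),e_{-\xi}(u)\}=\max\{e_\zeta(v),e_\zeta(\sigma)\}$.
\item\label{item:both}
If $e_\zeta(v)>e_\zeta(\sigma)$, then $e_\xi(u)=e_{-\xi}(u)=e_\zeta(v)$.
\item\label{item:weights}
If $e_\zeta(v)\leq1$ and $e_\zeta(\sigma)\leq1$, then
\begin{equation}\label{eq:weights}
w_\xi(u)=\frac12\left(w_\zeta(v)+\frac{w_\zeta(\sigma)}{\xi}\right).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\xi\neq-\xi$, the multiplicity of each of $\pm\xi$ in $A(t^2)$ equals
the multiplicity of $\zeta$ in $A$. The two sides of~\ref{item:max} are thus
the multiplicity of $\zeta$ in the least monic polynomial $A$ satisfying the
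two sides of \eqref{eq:annihilate}.

For~\ref{item:both}, put $\tilde u(n)=(-1)^nu(n)$. Then
$e_\xi(\tilde u)=e_{-\xi}(u)$ and $u-\tilde u=[0,2\sigma]$. If
$e_\xi(u)\neq e_{-\xi}(u)$, then Lemma~\ref{lem:basic}\ref{item:ultra} and two
applications of~\ref{item:max} give
\[
e_\zeta(v)=e_\xi(u-\tilde u)\leq e_\zeta(\sigma),
\]
contrary to the hypothesis. The two multiplicities are therefore equal,
and~\ref{item:max} gives their value.

For~\ref{item:weights}, part~\ref{item:max} shows that $e_{\pm\xi}(u)\leq1$. It
also shows that the parts of $u_\eta$, for $\eta\neq\pm\xi$, have no node at
$\zeta$. Consequently
\[
w_\zeta(v)=w_\xi(u)+w_{-\xi}(u),\qquad
w_\zeta(\sigma)=\xi\bigl(w_\xi(u)-w_{-\xi}(u)\bigr),
\]
and \eqref{eq:weights} follows.
\end{proof}

\section{Folding sequences and heights}\label{sec:folding}

\subsection{Inner and outer nodes}

Fix a nonconstant monic separable polynomial $B\in K[t]$ with $B(0)\neq0$,
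whose set of roots $Z$ satisfies
\begin{equation}\label{eq:closed}
\zeta\in Z\quad\Longrightarrow\quad-\zeta\in Z\ \text{ and }\ \zeta^2\in Z.
\end{equation}
Put $M=\deg B$. The basic example is $B=t^M-1$, with $M$ even and invertible
in $K$.

An element of $Z$ is \emph{inner} if it is the square of an element of $Z$, and
\emph{outer} otherwise. Both square roots of an inner node lie in $Z$, and
neither square root of an outer node does. By \eqref{eq:closed}, squaring is a
two-to-one map from $Z$ onto the set of inner nodes. Hence
\begin{equation}\label{eq:balance}
\#\{\text{inner nodes}\}=\#\{\text{outer nodes}\}=M/2.
\end{equation}
An outer node $\zeta$ is \emph{split} if it is a square in $K(\zeta)$, and
\emph{inert} otherwise.

A \emph{fold} is a $K$-valued sequence $\sigma$ such that $B(S)\sigma=0$ and
$w_\zeta(\sigma)\neq0$ for every outer node $\zeta$. No condition is placed on
its inner weights. Any folds $\sigma_0,\sigma_1,\ldots$ determine a
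\emph{folding sequence} $s:\Z_{>0}\to K$ by
\begin{equation}\label{eq:folding}
s\bigl(2^j(2m+1)\bigr)=\sigma_j(m)\qquad(j,m\geq0).
\end{equation}
The sequence $s^{(j)}(n)=s(2^jn)$ is again a folding sequence, with folds
$\sigma_j,\sigma_{j+1},\ldots$.

For a recurrent sequence $u$, define the local heights and the \emph{height} by
\[
h_\xi(u)=\max\{e_\xi(u),\one_Z(\xi)\},\qquad
h(u)=\sum_\xi h_\xi(u)=\deg\operatorname{lcm}(\mu_u,B).
\]
Thus
\begin{equation}\label{eq:height-order}
\max\{d(u),M\}\leq h(u)\leq d(u)+M.
\end{equation}
The \emph{excess} of an approximation is
\[
\ex(u,I)=|I|+1-2h(u).
\]
By Lemma~\ref{lem:dictionary} and \eqref{eq:height-order}, $c(\Theta_s)=0$ if
and only if $s$ has approximations of arbitrarily large excess.

\subsection{The odd part of an approximation}

The first estimate uses only the equality \eqref{eq:balance}.

\begin{prop}\label{prop:odd}
If $u$ is recurrent and $\sigma$ is a fold, then $d(u^\od-\sigma)\leq h(u)$.
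\end{prop}

\begin{proof}
Let $\zeta\in\Kb^\times$ have square roots $\pm\xi$. By
Lemmas~\ref{lem:basic}\ref{item:ultra} and~\ref{lem:parts}\ref{item:max},
\[
e_\zeta(u^\od-\sigma)\leq\max\{h_\xi(u),h_{-\xi}(u),\one_Z(\zeta)\}.
\]
If $\zeta$ is inner, then both $h_{\pm\xi}(u)$ are at least $1$. It follows that
\[
e_\zeta(u^\od-\sigma)\leq h_\xi(u)+h_{-\xi}(u)+
\begin{cases}
-1&\text{if $\zeta$ is inner},\\
+1&\text{if $\zeta$ is outer},\\
0&\text{if $\zeta\notin Z$}.
\end{cases}
\]
Sum over $\zeta$. The correction terms cancel by \eqref{eq:balance}.
\end{proof}

\subsection{Noncancellation at inert nodes}

The second estimate compares the height of a sequence with that of its even
part.

\begin{prop}\label{prop:even}
Let $v$ be a $K$-valued recurrent sequence, let $\sigma$ be a fold, and put
$u=[v,\sigma]$. Then
\begin{equation}\label{eq:doubling}
h(u)\leq2h(v).
\end{equation}
The inequality is strict if and only if some outer node $\zeta$ and some
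square root $\xi$ of $\zeta$ satisfy
\begin{equation}\label{eq:cancel}
e_\zeta(v)\leq1,\qquad w_\zeta(\sigma)=-\xi\,w_\zeta(v).
\end{equation}
In particular, equality holds if every outer node is inert.
\end{prop}

\begin{proof}
Let $\xi\in\Kb^\times$ and $\zeta=\xi^2$. We have
$e_\zeta(\sigma)\leq\one_Z(\zeta)$ and $\one_Z(\xi)\leq\one_Z(\zeta)$. Hence
Lemma~\ref{lem:parts}\ref{item:max} gives
\begin{equation}\label{eq:local}
h_\xi(u)\leq h_\zeta(v).
\end{equation}
Summing over $\xi$ proves \eqref{eq:doubling}. It remains to decide when
\eqref{eq:local} is strict.

If $e_\zeta(v)>e_\zeta(\sigma)$, then $e_\zeta(v)\geq1$, and
Lemma~\ref{lem:parts}\ref{item:both} shows that both sides of \eqref{eq:local}
equal $e_\zeta(v)$. Otherwise $e_\zeta(v)\leq e_\zeta(\sigma)$, so
$h_\zeta(v)=\one_Z(\zeta)$. Both sides of \eqref{eq:local} are then $0$ if
$\zeta\notin Z$, and both are $1$ if $\zeta$ is inner.

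In the remaining case $\zeta$ is outer and $e_\zeta(v)\leq e_\zeta(\sigma)=1$.
Here $\xi\notin Z$, so \eqref{eq:local} is strict exactly when $w_\xi(u)=0$. By
\eqref{eq:weights}, this is condition \eqref{eq:cancel}.

Finally, $w_\zeta(\sigma)\neq0$ at an outer node. Thus \eqref{eq:cancel} and
Lemma~\ref{lem:basic}\ref{item:galois} imply
$\xi=-w_\zeta(\sigma)/w_\zeta(v)\in K(\zeta)$, so that $\zeta$ is split.
\end{proof}

\section{Cancellation at split nodes}\label{sec:split}

\subsection{Propagation of the excess}

\begin{lemma}\label{lem:propagate}
Let $s$ be a folding sequence, and let $(v,J)$ be an approximation to $s^{(1)}$
with $J=\{a,\ldots,b\}$ nonempty. Put
\[
u=[v,\sigma_0],\qquad I=\{2a-1,\ldots,2b+1\}.
\]
Then $(u,I)$ is an approximation to $s$, and $\ex(u,I)\geq2\ex(v,J)$. If
\eqref{eq:cancel} holds for $v$ and $\sigma_0$, then
$\ex(u,I)\geq2\ex(v,J)+2$.
\end{lemma}

\begin{proof}
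The sequences $u$ and $s$ agree at all positive odd integers and on $2J$. Since
$|I|+1=2(|J|+1)$, the inequalities follow from Proposition~\ref{prop:even}.
\end{proof}

\subsection{Approximations with prescribed weights}

The freedom in the inner weights produces approximations of excess zero.

\begin{lemma}\label{lem:prescribe}
Let $v$ be $K$-valued with $B(S)v=0$. There is a folding sequence that agrees
with $v$ on $J=\{2,\ldots,2M\}$, and $\ex(v,J)=0$.
\end{lemma}

\begin{proof}
Let $\delta$ be the solution of $B(S)\delta=0$ with
\[
\delta(1)=\cdots=\delta(M-1)=0,\qquad\delta(M)=1.
\]
By Lemma~\ref{lem:basic}\ref{item:zeros}, it has order $M$. All of its weights
on $Z$ are therefore nonzero.

Let $B_0$ be the monic polynomial whose roots are the inner nodes. This set is
Galois-stable, so $B_0\in K[t]$. If $\rho$ is $K$-valued and $B_0(S)\rho=0$,
then $\delta+\rho$ is a fold. Since $\deg B_0=M/2$, a fold can take arbitrary
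values on any $M/2$ consecutive integers.

We have $B(t)=B_0(t^2)$, so \eqref{eq:annihilate} gives $B_0(S)v^\od=0$. Take
$\sigma_0=\delta+v^\od$. It agrees with $v^\od$ at $1,\ldots,M-1$, which
accounts for the odd elements of $J$. For $j\geq1$, the integers $m$ with
$2^j(2m+1)\in J$ form an interval with at most $M/2$ elements. Choose a fold
$\sigma_j$ with $\sigma_j(m)=v(2^j(2m+1))$ on that interval. The resulting
folding sequence agrees with $v$ on $J$. Finally, $h(v)=M$ and $|J|=2M-1$.
\end{proof}

When $K$ is finite, there are finitely many folds. ``Almost every folding
sequence'' refers to independent uniform choices of
$\sigma_0,\sigma_1,\ldots$.

\begin{prop}\label{prop:split}
If $K$ is finite and some outer node is split, then $c(\Theta_s)=0$ for almost
every folding sequence $s$.
\end{prop}

\begin{proof}
Let $\zeta=\xi^2$ be outer with $\xi\in K(\zeta)$, and fix a fold $\sigma$. Put
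\[
a=-w_\zeta(\sigma)/\xi\in K(\zeta),\qquad
v(m)=\operatorname{Tr}_{K(\zeta)/K}(a\zeta^m).
\]
Then $B(S)v=0$ and $w_\zeta(v)=a$, so \eqref{eq:cancel} holds. Take the folding
sequence of Lemma~\ref{lem:prescribe} for $v$, and prefix $\sigma$ to its list
of folds. By Lemma~\ref{lem:propagate}, the new sequence has an approximation
of excess at least $2$.

This approximation involves only a finite initial block of folds. For almost
every $s$, that block occurs in $\sigma_0,\sigma_1,\ldots$ starting at
arbitrarily large indices $j$. For each such $j$, the sequence $s^{(j)}$ has an
approximation of excess at least $2$. Applying Lemma~\ref{lem:propagate} a
further $j$ times gives an approximation to $s$ of excess at least $2^{j+1}$.
\end{proof}

\section{Induction and proof of the main theorems}\label{sec:induction}

\subsection{The descent}

\begin{prop}\label{prop:descent}
If every outer node is inert, then every approximation $(u,I)$ to a folding
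sequence satisfies $|I|<2h(u)$.
\end{prop}

\begin{proof}
Suppose not. Among all folding sequences $s$ and all approximations with
$|I|\geq2h(u)$, choose one with $h(u)$ minimal. The interval $I$ contains at
least $h(u)$ odd integers and at least $h(u)$ even integers.

The odd integers show that $u^\od-\sigma_0$ vanishes at $h(u)$ consecutive
integers. By Proposition~\ref{prop:odd} and
Lemma~\ref{lem:basic}\ref{item:zeros}, it is zero. Thus $u=[v,\sigma_0]$ with
$v=u^\ev$, and Proposition~\ref{prop:even} gives $h(u)=2h(v)$.

The even integers show that $v$ agrees with the folding sequence $s^{(1)}$ on
the interval $J=\{m:2m\in I\}$, and $|J|\geq h(u)=2h(v)$. Since
$h(v)\geq M>0$, we have $h(v)<h(u)$. This contradicts minimality.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $K$ be a perfect field of characteristic different from $2$, and let $B$ be
a polynomial of degree $M$ as in Section~\ref{sec:folding}.
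\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{item:inert}
If every outer node is inert, then $c(\Theta_s)\geq2^{-2M}$ for every folding
sequence $s$, with equality for at least one $s$.
\item\label{item:split}
If $K$ is finite and some outer node is split, then $c(\Theta_s)=0$ for almost
every folding sequence $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case~\ref{item:inert}, Proposition~\ref{prop:descent} and
\eqref{eq:height-order} give
\[
|I|+1\leq2h(u)\leq2d(u)+2M
\]
for every approximation. The bound follows from Lemma~\ref{lem:dictionary}.
Lemma~\ref{lem:prescribe} with $v=0$ gives a folding sequence with $2M-1$
consecutive zeros, for which equality holds. Part~\ref{item:split} is
Proposition~\ref{prop:split}.
\end{proof}

\subsection{The paperfolding series}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dictionary}, we may assume that $K$ is the prime field. Put
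$M=2^N$ and $B=t^M-1$. The outer nodes are the primitive $M$-th roots of unity.

Let $\sigma(m)$ be the least nonnegative residue of $m$ modulo $M$, regarded as
an element of $K$. For $\zeta^M=1$ and $\zeta\neq1$, Fourier inversion gives
\begin{equation}\label{eq:sawtooth}
w_\zeta(\sigma)=\frac1M\sum_{m=0}^{M-1}m\zeta^{-m}
=\frac1{\zeta^{-1}-1}\neq0.
\end{equation}
Thus $\sigma$ is a fold, and $f_N$ is the folding sequence all of whose folds
equal $\sigma$. By Theorem~\ref{thm:dichotomy}\ref{item:inert}, it suffices to
show that each primitive $M$-th root of unity $\zeta$ is inert. Equivalently,
$K(\zeta)$ must contain no primitive $2M$-th root of unity.

Over $\Q$ this follows by comparing the degrees $2^{N-1}$ and $2^N$ of the two
cyclotomic fields. Over $\F_p$ we have $K(\zeta)=\F_{p^e}$, where $e$ is the
order of $p$ modulo $2^N$, and the condition becomes
\begin{equation}\label{eq:valuation}
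v_2(p^e-1)=N.
\end{equation}
Note that $e$ is a power of $2$, and that $v_2(x^2-1)=v_2(x-1)+1$ whenever
$x\equiv1\pmod4$. In case (a), it follows that $e=2^{N-v_2(p-1)}$ and that
\eqref{eq:valuation} holds. In case (b), either $N=1$ and $e=1$, or the same
argument applied to $p^2$ gives $e=2^{N+1-v_2(p^2-1)}$. In both cases
\eqref{eq:valuation} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Take $K=\F_p$ and $B=t^2-1$. All folds of $f_1$ equal
$\sigma(m)=(1-(-1)^m)/2$, whose weights are $w_{\pm1}(\sigma)=\pm\frac12$. In
particular, $f_1^{(1)}=f_1$.

The sequence $v_0=0$ agrees with $f_1$ on $I_0=\{8,9,10\}$, with excess $0$.
Lemma~\ref{lem:propagate} produces approximations $(v_j,I_j)$ to $f_1$ with
$v_{j+1}=[v_j,\sigma]$ and nonnegative excess. Their nodes are simple by
Lemma~\ref{lem:parts}\ref{item:max}. Formula \eqref{eq:weights} with $\zeta=1$
reads
\[
w_{\pm1}(v_{j+1})=\frac12\left(w_1(v_j)\pm\frac12\right).
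\]
Hence
\[
w_1(v_j)=\frac12-2^{-j-1}\quad(j\geq0),\qquad
w_{-1}(v_j)=-2^{-j-1}\quad(j\geq1).
\]

Let the order of $2$ modulo $p$ be $4j$, and put $\xi=-2^j$. Then $\xi^2=-1$
and
\[
-\xi\,w_{-1}(v_j)=-\frac12=w_{-1}(\sigma).
\]
This is \eqref{eq:cancel} at the outer node $-1$. By
Lemma~\ref{lem:propagate}, $\ex(v_{j+i},I_{j+i})\geq2^i$ for all $i\geq1$.
Therefore $c(\Phi_1)=0$.

If $p\equiv5\pmod8$, then $2$ is a quadratic non-residue. Its order then has
the same $2$-adic valuation as $p-1$, and so is divisible by $4$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The first levels}

For $N=1$ and $p\equiv3\pmod4$, Theorem~\ref{thm:main} gives
$c(\Phi_1)\geq2^{-4}$. The three zeros at $8,9,10$ give the reverse inequality.
For $p=3$ this recovers the value computed in \cite{ANL}.

The sequence of level $2$ begins
\[
0,0,1,0,2,1,3,0,0,2,1,1,2,3,3,0,\ldots.
\]
It satisfies $c(\Phi_2)\geq2^{-8}$ over $\F_p$ for every $p\equiv5\pmod8$. For
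these primes the two theorems decide every level: $\Phi_N$ is a counterexample
if and only if $N\geq2$.

The nodes need not have $2$-power order. For $B=t^6-1$, the outer nodes are the
negatives of the cube roots of unity. They are inert over $\F_p$ when
$p\equiv7\pmod{12}$, and every associated folding sequence then has constant at
least $2^{-12}$.

\subsection{A cancellation modulo five}

Take $p=5$ in the proof of Theorem~\ref{thm:converse}, so that $j=1$ and
$\xi=3$. The sequence $v_2$ is the indicator function of the classes $3,6,7$
modulo $8$. It agrees with $f_1$ on the fifteen integers $29,\ldots,43$. Since
$\xi^{-1}=2$, its weight at $\xi$ is
\[
\frac18\bigl(2^3+2^6+2^7\bigr)=25=0\quad\text{in }\F_5.
\]
Thus $h(v_2)\leq7$, and the excess is at least $15+1-14=2$. Over $\F_3$ the
square roots of $-1$ do not lie in the ground field. There the same sequence has
height $8$ and excess $0$, as Proposition~\ref{prop:descent} requires.

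\end{document}
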